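\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}
\newtheorem{Theorem}{Theorem}
\renewcommand{\theTheorem}{\Alph{Theorem}}
\theoremstyle{definition}
\newtheorem{hyp}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}

\title{A short proof of the optimality of $Q$-aggregation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lecu\'e and Rigollet [\emph{Ann. Statist.} \textbf{42} (2014) 211--224] showed that, for a Lipschitz and strongly convex loss, $Q$-aggregation with an arbitrary prior satisfies optimal oracle inequalities in expectation and in deviation. We give a short and self-contained proof, valid under a weaker condition on the temperature. The contribution of each observation is written as a convex combination of three terms and then replaced by a linear function of the weights. This reduces the theorem to an inequality between real numbers.
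\end{abstract}

\noindent\emph{AMS subject classifications.} Primary 68Q32; secondary 62G08, 62G05.\\
\emph{Key words and phrases.} Model selection aggregation, $Q$-aggregation, oracle inequality, contraction.

\section{Introduction and main results}

Let $(X_1,Y_1),\dots,(X_n,Y_n)$ be independent copies of a random pair $(X,Y)\in\mathcal X\times\R$. Given a loss $\ell:\R^2\to\R$, the risk and the empirical risk of $f:\mathcal X\to\R$ are
\[
R(f)=\E\,\ell(Y,f(X)),\qquad R_n(f)=\frac1n\sum_{i=1}^n\ell(Y_i,f(X_i)).
\]
If $f$ depends on the sample, the first expectation is over $(X,Y)$ only. We fix a dictionary of deterministic measurable functions $f_1,\dots,f_M$ with finite risks, and a number $b>0$ such that $|Y|\le b$ and $\max_k|f_k(X)|\le b$ almost surely. Model selection aggregation asks for an estimator whose risk is almost as small as $\min_kR(f_k)$.

For the squared loss, the best possible excess risk has order $(\log M)/n$ \cite{Tsy}. Progressive mixtures attain this rate in expectation \cite{JRT} but not in deviation \cite{Aud}. The first procedures that are optimal in deviation appeared in \cite{Aud,LM}. The $Q$-aggregation procedure, which can also incorporate a prior, was shown to be optimal for fixed design in \cite{Rig,DRZ}. Lecu\'e and Rigollet \cite{LR} treated random design under the following assumption.

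\begin{hyp}\label{ass}
There are constants $C_b,C_\ell>0$ such that, almost surely, $\ell(Y,\cdot)$ is $C_b$-Lipschitz on $[-b,b]$ and strongly convex on $[-b,b]$ with modulus $C_\ell$. The latter means that $a\mapsto\ell(Y,a)-C_\ell a^2/2$ is convex.\footnote{In \cite{LR} the Lipschitz inequality holds almost surely for each pair of points. This is equivalent: apply it on a countable dense set containing $\pm b$, and use the continuity of convex functions on $(-b,b)$.}
\end{hyp}

Let $\Theta=\{\theta\in[0,1]^M:\sum_k\theta_k=1\}$, with vertices $e_1,\dots,e_M$, and write $f_\theta=\sum_k\theta_kf_k$. Fix $\nu\in(0,1)$, a temperature $\beta>0$ and a prior $\pi\in\Theta$. We assume that all $\pi_k$ are positive, since functions with $\pi_k=0$ receive no weight and can be discarded. The $Q$-aggregate is $f_{\hat\theta}$, where $\hat\theta$ is any measurable choice of
\begin{equation}\label{eq:def}
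\hat\theta\in\mathop{\mathrm{argmin}}_{\theta\in\Theta}\Big[(1-\nu)R_n(f_\theta)+\nu\sum_{k=1}^M\theta_kR_n(f_k)+\frac\beta nK(\theta)\Big],
\qquad K(\theta)=\sum_{k=1}^M\theta_k\log\frac1{\pi_k}.
\end{equation}
Theorem A of \cite{LR} gives oracle inequalities for $f_{\hat\theta}$ when
\begin{equation}\label{eq:LR}
\beta>\max\Big[\frac{8C_b^2(1-\nu)^2}{\mu},\ 4\sqrt3\,bC_b(1-\nu),\ \frac{C_b\nu(\nu C_b+4\mu b)}{\mu}\Big],
\qquad \mu=\frac{\min(\nu,1-\nu)\,C_\ell}{10}.
\end{equation}

The proof in \cite{LR} introduces an auxiliary minimizer of a penalized population risk and analyzes its optimality conditions. It then splits the remaining empirical process in two and bounds two Laplace transforms, using symmetrization, contraction, and the inequalities of Hoeffding and Bernstein. The same two bounds reappear in \cite{LS}. For the squared loss, Mourtada, Va\v{s}kevi\v{c}ius and Zhivotovskiy \cite{MVZ} obtain a sharper, localized inequality for an entropic version of \eqref{eq:def}; their proof bounds three separate terms with similar tools. Short arguments are known for other estimators, such as sequential predictors \cite{HZC} and, in expectation only, exponential weights \cite{HRWa}. Recent work on $Q$-aggregation itself \cite{HRWb} quotes the theorem of \cite{LR} for its minimax guarantee.

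We prove the theorem in the following slightly stronger form.

\begin{Theorem}\label{thm}
Suppose that Assumption~\ref{ass} holds and that
\begin{equation}\label{eq:beta}
\beta\ge\frac{4C_b^2}{\nu(1-\nu)\,C_\ell},
\end{equation}
as is the case whenever \eqref{eq:LR} holds. Then
\begin{equation}\label{eq:main}
\E\exp\Big[\frac n\beta\big(R(f_{\hat\theta})-R(f_j)\big)\Big]\le\frac1{\pi_j},\qquad j=1,\dots,M.
\end{equation}
Consequently, for every $x>0$, with probability at least $1-e^{-x}$,
\[
R(f_{\hat\theta})\le\min_{1\le j\le M}\Big[R(f_j)+\frac\beta n\log\frac1{\pi_j}\Big]+\frac{\beta x}n,
\]
and
\[
\E R(f_{\hat\theta})\le\min_{1\le j\le M}\Big[R(f_j)+\frac\beta n\log\frac1{\pi_j}\Big].
\]
\end{Theorem}

The deviation bound of \cite{LR} has remainder $2\beta x/n$ and follows on replacing $x$ by $2x$. For $\nu=1/2$, condition \eqref{eq:LR} requires $\beta>40C_b^2/C_\ell$, while \eqref{eq:beta} requires $\beta\ge16C_b^2/C_\ell$. For the uniform prior, $\hat\theta$ does not depend on $\beta$, so we may take equality in \eqref{eq:beta} and obtain the rate $(\log M)/n$.

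Our proof compares $\hat\theta$ directly with a vertex and bounds a single Laplace transform. It uses no auxiliary minimizer and quotes no result on empirical processes. Several of its ingredients are borrowed. From \cite{LR} we keep the plan of working with Laplace transforms and linearizing the loss, so that a maximum over $\Theta$ is attained at a vertex. Proposition~\ref{prop:offset} is the strong convexity argument familiar from fixed design \cite{DRZ,Bel,MVZ}, and its conclusion is an offset condition in the spirit of \cite{LRS,KRV}. Proposition~\ref{prop:contr} is the one-coordinate step of the Ledoux--Talagrand contraction principle \cite[Theorem 4.12]{LT}, whose proof also proceeds one coordinate at a time.

The step that we have not seen elsewhere is the convex combination \eqref{eq:three}. It symmetrizes the loss and sets the empirical quadratic term aside in a single application of Jensen's inequality. As a result, empirical and population norms never have to be compared.

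\section{Preliminaries to the proof of Theorem~\ref{thm}}

We need two elementary inequalities. The first takes the place of Bernstein's inequality.

\begin{prop}\label{prop:scalar}
Let $0<q<1$ and $p=1-q$. If $u^2\le2qw$ and $0\le w\le2q/(1+2q)$, then
\[
p\cosh u+qe^{-w}\le1.
\]
\end{prop}

\begin{proof}
Since $0\le qw\le1$, we have $\cosh u\le e^{u^2/2}\le e^{qw}\le1+qw+q^2w^2$. Also $e^{-w}\le1-w+w^2/2$. Hence
\[
p\cosh u+qe^{-w}\le1-q^2w+q\big(q+\tfrac12\big)w^2\le1.\qedhere
\]
\end{proof}

For a continuous function $A:\Theta\to\R$, put
\[
\Phi(A)=\max_{\theta\in\Theta}e^{A(\theta)}.
\]
As a maximum of convex functions of $A$, the functional $\Phi$ is convex.

\begin{prop}\label{prop:contr}
Let $A,D,U:\Theta\to\R$ be continuous, with $|D|\le|U|$ and $|D(\theta)-D(\theta')|\le|U(\theta)-U(\theta')|$ for all $\theta,\theta'\in\Theta$. Then
\[
\Phi(A+D)+\Phi(A-D)\le\Phi(A+U)+\Phi(A-U).
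\]
\end{prop}

\begin{proof}
Let $s=\Phi(A+D)$ and $t=\Phi(A-D)$ be attained at $\theta$ and $\theta'$, respectively, and let $u\ge v$ be the two numbers $\Phi(A\pm U)$. Since $A\pm D\le A+|U|$, we have $s,t\le u$. Choose $\sigma\in\{-1,1\}$ such that $D(\theta)-D(\theta')\le\sigma(U(\theta)-U(\theta'))$. Then
\[
st\le e^{(A+\sigma U)(\theta)}\,e^{(A-\sigma U)(\theta')}\le uv.
\]
Therefore $0\le(u-s)(u-t)\le u(u+v-s-t)$, and $u>0$.
\end{proof}

Finally, Assumption~\ref{ass} implies
\begin{equation}\label{eq:b}
bC_\ell\le C_b.
\end{equation}
Indeed, the right derivative of $\ell(Y,\cdot)$ stays in $[-C_b,C_b]$ and increases by at least $2bC_\ell$ across $(-b,b)$.

\section{Proof of Theorem~\ref{thm}}

Assume \eqref{eq:beta}, fix $j$, and set
\[
q=\tfrac12\min(\nu,1-\nu),\qquad p=1-q.
\]
To the $i$th observation we attach three random functions of $\theta\in\Theta$:
\begin{align*}
D_i(\theta)&=\frac1\beta\big[\ell(Y_i,f_\theta(X_i))-\ell(Y_i,f_j(X_i))\big],\\
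U_i(\theta)&=\frac{C_b}\beta\sum_k\theta_k\big(f_k(X_i)-f_j(X_i)\big),\qquad
S_i(\theta)=\frac{C_\ell}\beta\sum_k\theta_k\big(f_k(X_i)-f_j(X_i)\big)^2.
\end{align*}
Almost surely, they are continuous and bounded by a constant. The functions $U_i$ and $S_i$ are linear in $\theta$. By the Lipschitz property, the pair $(D_i,U_i)$ satisfies the hypotheses of Proposition~\ref{prop:contr}. We also write $\bar D(\theta)=\E D_i(\theta)=(R(f_\theta)-R(f_j))/\beta$.

The first step is deterministic.

\begin{prop}\label{prop:offset}
Almost surely, $\sum_{i=1}^n(D_i+qS_i)(\hat\theta)+K(\hat\theta)\le\log(1/\pi_j)$.
\end{prop}

\begin{proof}
By \eqref{eq:def}, $\hat\theta$ minimizes
\[
H(\theta)=\sum_i\Big[(1-\nu)D_i(\theta)+\nu\sum_k\theta_kD_i(e_k)\Big]+K(\theta),
\]
and $H(e_j)=\log(1/\pi_j)$. Put $d_i=(C_\ell/\beta)(f_{\hat\theta}(X_i)-f_j(X_i))^2$, so that $0\le d_i\le S_i(\hat\theta)$. For $0<t<1$, strong convexity gives
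\[
H(\hat\theta)\le H\big((1-t)\hat\theta+te_j\big)\le(1-t)H(\hat\theta)+tH(e_j)-t(1-t)\frac{1-\nu}2\sum_id_i.
\]
Subtracting $H(\hat\theta)$, dividing by $t$ and letting $t\to0$, we get $H(\hat\theta)+\frac{1-\nu}2\sum_id_i\le H(e_j)$.

Next, Jensen's inequality for the convex function $a\mapsto\ell(Y_i,a)-\frac{C_\ell}2(a-f_j(X_i))^2$ gives
\[
\sum_k\hat\theta_kD_i(e_k)\ge D_i(\hat\theta)+\tfrac12\big(S_i(\hat\theta)-d_i\big).
\]
Together, these two bounds yield
\[
\sum_i\Big[D_i(\hat\theta)+\frac\nu2\big(S_i(\hat\theta)-d_i\big)+\frac{1-\nu}2d_i\Big]+K(\hat\theta)\le\log\frac1{\pi_j}.
\]
It remains to note that $\nu/2$ and $(1-\nu)/2$ are both at least $q$.
\end{proof}

Let $G_i=\bar D-D_i-qS_i$. Proposition~\ref{prop:offset} states that $n\bar D(\hat\theta)+\log\pi_j\le\sum_iG_i(\hat\theta)-K(\hat\theta)$, and so
\begin{equation}\label{eq:reduce}
\pi_j\,e^{n\bar D(\hat\theta)}\le\Phi\Big(\sum_{i=1}^nG_i-K\Big).
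\end{equation}
We now replace each $G_i$ by a linear function. Independently for each $i$, and independently of the sample, choose
\[
W_i=\begin{cases}
\phantom{-}(2/p)\,U_i&\text{with probability }p/2,\\
-(2/p)\,U_i&\text{with probability }p/2,\\
-S_i&\text{with probability }q.
\end{cases}
\]

\begin{prop}\label{prop:replace}
For every deterministic continuous $A:\Theta\to\R$, we have $\E\Phi(A+G_i)\le\E\Phi(A+W_i)$.
\end{prop}

\begin{proof}
Write $G_i$ as the convex combination
\begin{equation}\label{eq:three}
G_i=\frac p2\Big(\frac2p\bar D\Big)+\frac p2\Big(-\frac2pD_i\Big)+q(-S_i).
\end{equation}
By Jensen's inequality, $\Phi(A+\frac2p\bar D)\le\E\Phi(A+\frac2pD_i)$. The convexity of $\Phi$ therefore gives
\[
\E\Phi(A+G_i)\le\E\Big[\frac p2\,\Phi\Big(A+\frac2pD_i\Big)+\frac p2\,\Phi\Big(A-\frac2pD_i\Big)+q\,\Phi(A-S_i)\Big].
\]
By Proposition~\ref{prop:contr}, the right-hand side does not decrease when $D_i$ is replaced by $U_i$. It then equals $\E\Phi(A+W_i)$.
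\end{proof}

For $i=1,\dots,n$ in turn, apply Proposition~\ref{prop:replace} conditionally on $A=\sum_{r<i}W_r+\sum_{r>i}G_r-K$, which is independent of $(G_i,W_i)$. With \eqref{eq:reduce}, this gives
\begin{equation}\label{eq:chain}
\pi_j\,\E e^{n\bar D(\hat\theta)}
\le\E\Phi\Big(\sum_iG_i-K\Big)
\le\E\Phi\Big(\sum_iW_i-K\Big)
\le\sum_{k=1}^M\pi_k\big(\E e^{W_1(e_k)}\big)^n.
\end{equation}
The last inequality holds because the linear function $\sum_iW_i-K$ attains its maximum at a vertex, $e^{-K(e_k)}=\pi_k$, and the $W_i$ are i.i.d.

Now fix $k$, and put $u=(2/p)U_1(e_k)$ and $w=S_1(e_k)$, so that
\[
\E e^{W_1(e_k)}=\E\big[p\cosh u+qe^{-w}\big].
\]
Condition \eqref{eq:beta} reads $4C_b^2/(\beta C_\ell)\le2q(1-2q)$. Using $1-2q\le p^2$ and \eqref{eq:b}, we get
\[
u^2=\frac{4C_b^2}{\beta C_\ell}\,\frac w{p^2}\le2qw,
\qquad
w\le\frac{4b^2C_\ell}\beta\le\frac{4C_b^2}{\beta C_\ell}\le2q(1-2q)\le\frac{2q}{1+2q}.
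\]
Proposition~\ref{prop:scalar} gives $\E e^{W_1(e_k)}\le1$. The right-hand side of \eqref{eq:chain} is thus at most $1$, which proves \eqref{eq:main}. The two oracle inequalities follow from \eqref{eq:main} by Markov's inequality and Jensen's inequality, with $j$ chosen to minimize the deterministic quantity $R(f_j)+(\beta/n)\log(1/\pi_j)$.

It remains to check that \eqref{eq:LR} implies \eqref{eq:beta}. The first and third terms in \eqref{eq:LR} give
\[
\frac{\beta\,\nu(1-\nu)\,C_\ell}{C_b^2}>10\,\max(\nu,1-\nu)\,\max\big(8(1-\nu)^2,\nu^2\big).
\]
For $\nu\le1/2$, the right-hand side is at least $80(1-\nu)^3\ge10$. For $1/2\le\nu\le0.737$, it is at least $80\nu(1-\nu)^2$, which decreases on this interval and exceeds $4$ at $0.737$. For $\nu\ge0.737$, it is at least $10\nu^3>4$. This completes the proof.\qed

\end{document}
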